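\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large\bf Geodesically complete rotating AdS$_3$ black holes\\[1mm] from a single Weyl vector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The known regular AdS$_3$ black holes of Gauss--Bonnet theories regularized within Weyl geometry are static, and the field strength of their Weyl vectors diverges at the center. We integrate the stationary field equations for a vector of constant norm and find that, with rotation, the norm enters the metric. This allows a single vector to replace the center by a throat, which lies behind the inner horizon and leads to a second AdS$_3$ vacuum. The resulting black holes are geodesically complete and have no closed causal curves. All polynomial scalar invariants of the metric and the vector, with any number of derivatives, are bounded. The solutions carry a primary hair and exist for every positive mass parameter and every spin parameter. They are the only black holes with these properties in the one-vector family that we integrate.
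\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about black holes can be answered exactly in three dimensions (3d). The basic example is the Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ,BHTZ}. Although its curvature is constant, it has a version of the singularity problem: it is geodesically incomplete if cut off at $r=0$, and it contains closed timelike curves if continued further. Finite curvature alone is therefore a weak test of regularity in 3d.

Regular AdS$_3$ black holes have been obtained from non-linear electrodynamics \cite{CG}, from a non-minimally coupled scalar \cite{Bueno1,Bueno2}, and from an infinite series of regularized Lovelock terms \cite{FernandesBTZ}. Another option is to replace the center by a throat, as in the black bounces of Simpson and Visser \cite{SV}. Their 3d versions are usually built by prescribing the geometry and reconstructing a source \cite{FA,Silva,ACM}, while exact throats occur in charged solutions of Born--Infeld gravity \cite{Bazeia}. Rotating black holes that are complete and causally regular are known in Chern--Simons-modified Einstein--Maxwell theory \cite{Moussa}, but they are not asymptotically AdS$_3$.

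We are concerned with the generalized Proca theories that arise when the Gauss--Bonnet (GB) invariant is regularized with a Weyl connection \cite{CFH}. In 4d, two Weyl vectors give regular black holes \cite{EF}, and exact rotating solutions with a null vector were found in \cite{FernandesRot}. The 3d theory and its static black holes were given in \cite{AMU1,Liu}, and \cite{Liu} also contains a rotating solution. Its vacua and domain walls are studied in \cite{Ozsahin}. Alka\c{c}, Mesta and \"Unal \cite{AMU2} showed that the 3d theory with two vectors has static AdS$_3$ black holes with finite curvature invariants. Similar solutions exist with one vector and one scalar \cite{AMU1,Alkac}.

As emphasized in \cite{Alkac}, the regularity of such solutions is a property of the geometry. The vector components diverge at the center, and the center is a conical or BTZ-like singularity unless the hair is tuned. We will see that the invariant $\cF_{\mu\nu}\cF^{\mu\nu}$, with $\cF=\dd W$, diverges as well. Since $\cF$ is proportional to the trace of the curvature of the Weyl connection, this is a curvature singularity of the geometry from which the theory was derived. We therefore ask for more, and call a black hole \emph{strongly regular} if
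\begin{itemize}
\item[(R1)] its metric has an analytic extension that is geodesically complete and has no closed causal curves;
\item[(R2)] the vectors are real and analytic away from the Killing horizons, and every scalar polynomial in the Riemann tensor, the vectors and their covariant derivatives is bounded.
\end{itemize}

In this paper we construct strongly regular AdS$_3$ black holes in closed form. They rotate, they need only one vector and one quadratic coupling, and they also solve the bi-vector theory of \cite{AMU2}. In static solutions the constant $W^2$ does not affect the metric and is usually set to zero. With rotation it does affect the metric, and this is what removes the singularity. Condition (R2) does not require the vector to extend through every branch of every horizon. Ours extends through the future event horizon and through one branch of the inner horizon, as explained in Subsection \ref{sec:reg}.

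The paper is arranged as follows. In Section \ref{sec:theory}, we derive and integrate the stationary field equations. In Section \ref{sec:revisit}, we recover the known solutions and show that the static ones cannot be strongly regular. Section \ref{sec:main} contains the new black holes, together with the proofs of their regularity and uniqueness. We conclude in Section \ref{sec:conclusion}. Geodesic completeness and causality are established in Appendix \ref{app}.

\section{3d regularized Gauss--Bonnet theory with stationary fields}\label{sec:theory}

For any number of Weyl vectors $W_i$, we consider the action
\begin{gather}
I=\frac{1}{16\pi G}\int\dd^3x\sqrt{-g}\Big(R-2\Lambda_0+\sum_i\beta_i\,\cG[W_i]\Big),\label{action}\\
\cG[W]=-4G^{\mu\nu}W_\mu W_\nu-4W^2\nabla_\mu W^\mu-2W^4 ,
\end{gather}
with $\beta_i\neq0$. The theory of \cite{AMU2} has two vectors $B$ and $C$, with $\beta_B=\ell^2$ and $\beta_C=-\kappa\ell^2$.

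Let the fields be invariant under translations of $y^a=(t,\theta)$. Following Cl\'ement \cite{Clement}, we treat the metric on the orbits as a $2\times2$ matrix and write
\begin{equation}\label{ansatz}
\dd s^2=h_{ab}\,\dd y^a\dd y^b+\frac{n^2\,\dd x^2}{4\Delta},\qquad
W_i=u_{ia}\,\dd y^a+\frac{n\,p_i}{4\Delta}\,\dd x,\qquad \Delta=-\det h ,
\end{equation}
where all functions depend on $x$ only. The components $g_{xa}$ have been removed by a shift $y^a\to y^a+f^a(x)$. The Noether identity of this shift makes their field equations proportional to the radial vector equations, so no equation is lost. The symmetry group is abelian and acts freely, so the ansatz may be inserted in the action \cite{FT}.

A prime will denote $n^{-1}\dd/\dd x$. We define $\eta_i^a=\epsilon^{ab}u_{ib}$ and the adjugate $\bar h^{ab}=\epsilon^{ac}\epsilon^{bd}h_{cd}$, where $\epsilon^{ab}$ is the permutation symbol. The orbits have extrinsic curvature $K=\sqrt\Delta\,h^{-1}h'$, and the normal derivative is $\partial_\perp=2\sqrt{\Delta}\,(\cdot)'$. The Gauss--Codazzi relations give $G^x{}_x=\det K$, $G^x{}_a=0$ and $(G^a{}_b)=\operatorname{adj}(\partial_\perp K+K^2)$. With the Cayley--Hamilton identity, they become
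\begin{equation}\label{einstein}
G^{\mu\nu}=\Gamma g^{\mu\nu}-2\,\delta^\mu_a\delta^\nu_b\,(\bar h^{ab})'',\qquad R=2\Gamma-4\Delta'',\qquad \Gamma=-\det h' .
\end{equation}
We also have $\sqrt{-g}=n/2$ and $\nabla_\mu W_i^\mu=p_i'$. The norms $X_i=W_i^2$ satisfy
\begin{equation}\label{norm}
4\Delta X_i=p_i^2-4h(\eta_i,\eta_i).
\end{equation}
We treat $X_i$ as independent and impose \eqref{norm} with multipliers $\lambda_i$. Up to a total derivative, the reduced Lagrangian is
\begin{align}
L_{\rm red}={}&n(\Gamma-\Lambda_0)-n\sum_i\beta_i\big[2X_i(\Gamma+p_i')+X_i^2-4h''(\eta_i,\eta_i)\big]\nonumber\\
&+n\sum_i\beta_i\lambda_i\big[4\Delta X_i-p_i^2+4h(\eta_i,\eta_i)\big].
\end{align}
Let $Z=1-2\sum_i\beta_iX_i$. Varying $X_i$, $p_i$, $\eta_i$, $h$ and $n$ gives
\begin{gather}
2\Delta\lambda_i=\Gamma+p_i'+X_i,\qquad X_i'=\lambda_ip_i,\qquad (h''+\lambda_ih)_{ab}\,\eta_i^b=0,\label{vec}\\
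(Zh'_{ab})'+4\sum_i\beta_i\big[(u_{ia}u_{ib})''+\lambda_i(u_{ia}u_{ib}-X_ih_{ab})\big]=0,\label{heq}\\
Z\Gamma+\Lambda_0+\sum_i\beta_i\big[X_i^2-4h'_{ab}(\eta_i^a\eta_i^b)'\big]=0.\label{neq}
\end{gather}
As a check, \eqref{vec} is equivalent to the covariant equation $G_{\mu\nu}W^\nu+W_\mu(\nabla_\nu W^\nu+W^2)=\frac12\nabla_\mu W^2$ for each vector. From now on we set $n=1$.

We now take the norms to be constant, with $p_i\neq0$ and $u_{ia}\neq0$ on some interval. Then $\lambda_i=0$ and $h''\eta_i=0$. For a single vector, contracting \eqref{heq} with $\eta^a\eta^b$ gives $(u'_a\eta^a)^2=0$, so the direction of $u_a$ is constant. For several vectors, we assume that they share one constant direction. A linear change of the $y^a$ then gives $u_{ia}\dd y^a=u_i\,\dd t$, and $h''\eta_i=0$ says that $h_{t\theta}$ and $h_{\theta\theta}$ are linear in $x$.

We leave aside the case of constant $h_{\theta\theta}$, in which $\partial_\theta$ would be null on an AdS boundary. Otherwise, an affine change of $x$, rescalings and a shift $\theta\to\theta+{\rm const}\times t$ bring the fields to the form
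\begin{equation}\label{family}
\begin{gathered}
\dd s^2=-F\,\dd t^2+2j\,\dd t\,\dd\theta+x\,\dd\theta^2+\frac{\dd x^2}{4\Delta},\qquad \Delta=xF+j^2,\\
W_i=u_i\,\dd t+\frac{p_i}{4\Delta}\,\dd x,
\end{gathered}
\end{equation}
with constant $j$. Here $\Gamma=F'$, so the first equation in \eqref{vec} and the relation \eqref{norm} give
\begin{equation}\label{pu}
p_i=Q_i-F-X_ix,\qquad 4xu_i^2=p_i^2-4X_i\Delta ,
\end{equation}
with constants $Q_i$. Equation \eqref{neq} becomes
\begin{equation}\label{neq2}
ZF'+\Lambda_0+\sum_i\beta_iX_i^2=4\sum_i\beta_i(u_i^2)'.
\end{equation}
The only non-trivial component of \eqref{heq} is the derivative of \eqref{neq2}. We integrate \eqref{neq2}, call the integration constant $m-2\sum_i\beta_iX_iQ_i$, and multiply by $x$. Using
\[
4xu_i^2=(F-Q_i)^2-4j^2X_i-2X_ix(F+Q_i)+X_i^2x^2,
\]
we arrive at
\begin{equation}\label{master}
\boxed{\;\sum_i\beta_i\big[(F-Q_i)^2-4j^2X_i\big]=x\,(F+\Lambda_0x+m).\;}
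\end{equation}
Equations \eqref{family}, \eqref{pu} and \eqref{master} solve all the field equations.

The periodic direction is still free. We take the exterior to be at $x\to+\infty$, where $F'$ tends to a positive constant, and we identify
\begin{equation}\label{ident}
(t,\theta)\sim(t+2\pi\sigma,\ \theta+2\pi).
\end{equation}
This is the familiar boost that spins up a static 3d solution (see, for example, \cite{HKM}). The parameters $\sigma$ and $j$ are independent, and we will need both. The squared radius of the circles is
\begin{equation}\label{rho}
\rho^2=x+2j\sigma-\sigma^2F ,
\end{equation}
and we require them to be spacelike on the boundary, $\sigma^2F'(+\infty)<1$.

By \eqref{einstein}, the eigenvalues of $G^\mu{}_\nu$ are $F'$, $F'$ and $F'+2xF''$. The curvature is thus constant exactly when $F$ is linear. The field strengths satisfy
\begin{equation}\label{F2}
\cF_{i\,\mu\nu}\cF_i^{\mu\nu}=-8x\,(u_i')^2 .
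\end{equation}
A geodesic with momenta $P_t=-E$, $P_\theta=P$ and squared tangent $-\mu$ obeys
\begin{equation}\label{geo}
\dot x^2=4\big(xE^2+2jEP-FP^2-\mu\Delta\big).
\end{equation}
In particular, null geodesics with $P=0$ have $\dot x^2=4E^2x$. Unless they meet a singularity first, they reach $x=0$ at finite affine parameter.

\section{Solutions in \cite{AMU2,Liu} revisited}\label{sec:revisit}

Put $x=r^2$ and $j=\sigma=0$. The norms then drop out of \eqref{master}, which explains why null vectors suffice to find the static metrics. For $X_B=X_C=0$, $Q_B=2q_b$, $Q_C=2q_c$ and $\kappa=1$, we recover the solution of \cite{AMU2},
\begin{equation}
F=\frac{-r^2(\Lambda_0r^2+m)+4\ell^2(q_b^2-q_c^2)}{r^2+4\ell^2(q_b-q_c)},\qquad u_B=\frac{2q_b-F}{2r}.
\end{equation}
Since $F(0)=q_b+q_c$, the center is smooth only for $q_b+q_c=1$. Even then, \eqref{F2} gives
\begin{equation}
\cF_{B\,\mu\nu}\cF_B^{\mu\nu}\simeq-\frac{(q_b-q_c)^2}{2r^4}\qquad(r\to0).
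\end{equation}
A boost does not help. It leaves this invariant unchanged, and for $F(0)>0$ it makes \eqref{rho} negative near $r=0$.

No other choice of couplings, hairs or norms avoids the problem. Let $j=0$, and suppose that the curvature invariants and the scalars \eqref{F2} are bounded as $x\to0^+$. Then $F'$ is bounded, so $F$ has a limit $F(0)$. Also $u_i'=O(x^{-1/2})$, so each $u_i$ is bounded. Now \eqref{pu} gives $p_i^2=4x(u_i^2+X_iF)\to0$, so all the $Q_i$ equal $Q=F(0)$. The left-hand side of \eqref{master} is therefore $O(x^2)$, which forces $m=-Q$. Dividing by $x^2$, we see that $(F-Q)/x$ is a root of $(\sum_i\beta_i)\psi^2=\psi+\Lambda_0$, and hence is constant. We conclude:

\begin{quote}\itshape
For any number of vectors, a solution \eqref{family} with $j=0$ that satisfies (R1) and (R2) has constant curvature.
\end{quote}

For a single vector, \eqref{master} is solved by
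\begin{equation}\label{D}
F=Q+\frac{x\pm\sqrt D}{2\beta},\qquad D=(1+4\beta\Lambda_0)x^2+4\beta(m+Q)x+16\beta^2j^2X .
\end{equation}
The choice $X=0=\sigma$ gives the rotating metric of \cite{Liu}. Whenever $j^2X=0$, the discriminant vanishes at $x=0$. Unless $F$ is linear, this is a branch point at which the curvature diverges. Rotation and a non-zero norm together lift the branch point, as we now show.

\section{Strongly regular black hole solutions}\label{sec:main}

\subsection{The solution}

We take a single vector, with couplings in the range
\begin{equation}\label{couplings}
\beta>0,\qquad -\frac1{4\beta}<\Lambda_0<0 .
\end{equation}
The equation $\beta\psi^2=\psi+\Lambda_0$ then has two roots $0<\psi_1<\psi_2$, with $\psi_1+\psi_2=1/\beta$. They describe two AdS$_3$ vacua of radii $\psi_{1,2}^{-1/2}$. The first one reduces to the Einstein vacuum as $\beta\to0$. We write $\delta=\psi_2-\psi_1$, trade $m$ for $\alpha=-(m+Q)/(\beta\delta)$, and choose
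\begin{equation}\label{params}
X=\psi_2,\qquad Q\le0,\qquad \varepsilon\equiv4\psi_2j^2-\alpha^2>0 .
\end{equation}
In particular $j\neq0$. Equation \eqref{master} takes the factorized form
\begin{equation}
(\psi_1x+Q+\alpha-F)(\psi_2x+Q-\alpha-F)=\varepsilon .
\end{equation}
We take the branch on which both factors are positive and call the second one $z$. Explicitly,
\begin{equation}\label{z}
z=\tfrac12(\delta x-2\alpha+S)>0,\qquad S=\sqrt{(\delta x-2\alpha)^2+4\varepsilon}.
\end{equation}
The solution is \eqref{family} with
\begin{equation}\label{solution}
\boxed{\;F=Q+\frac{x}{2\beta}-\frac S2,\qquad p=z+\alpha-2\psi_2x,\qquad u=-\sqrt{\frac{\delta z}{4}-\psi_2Q}\,.\;}
\end{equation}

It can be verified directly. From $F=\psi_2x+Q-\alpha-z$ and $z^2-\varepsilon=(\delta x-2\alpha)z$, we get
\begin{equation}\label{key}
p^2-4\psi_2\Delta=(z+\alpha)^2-4\psi_2j^2-4\psi_2Qx=4xu^2 ,
\end{equation}
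which is \eqref{pu}. Since $Z=-\beta\delta$ and $\Lambda_0=-\beta\psi_1\psi_2$, both sides of \eqref{neq2} equal $\beta\delta z'$.

The functions $F$, $p$ and $u$ are real and analytic for \emph{all} $x\in\mathbb R$, and $u$ never vanishes. Moreover,
\begin{equation}\label{derivs}
z'=\frac{\delta z}{S}\in(0,\delta),\qquad F'=\psi_2-z'\in(\psi_1,\psi_2),\qquad F''=-\frac{2\delta^2\varepsilon}{S^3}.
\end{equation}
At the two ends,
\begin{equation}\label{asym}
F=\begin{cases}\psi_1x+Q+\alpha+O(1/x),&x\to+\infty,\\ \psi_2x+Q-\alpha+O(1/x),&x\to-\infty.\end{cases}
\end{equation}
The geometry therefore connects the Einstein vacuum to the second vacuum.

\subsection{Horizons and the throat}\label{sec:hor}

We have $\Delta(0)=j^2$, and \eqref{key} gives $\Delta>0$ for $x<0$. All zeros of $\Delta$ thus lie at $x>0$, where $\partial_\theta$ is spacelike, and they are Killing horizons. In this region,
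\begin{equation}
4\psi_2\Delta=\big(p-2|u|\sqrt x\big)\big(p+2|u|\sqrt x\big).
\end{equation}
Since $p(0)=2\sqrt{\psi_2}\,|j|>0$ and $p'<-1/\beta$, the function $p$ has a single zero $x_0>0$. There $\Delta<0$, so horizons are always present.

The first factor has a negative derivative, and so it has exactly one zero $x_-\in(0,x_0)$, which is simple. This is the inner horizon. The second factor is positive on $(0,x_0]$. Since $\Delta\to+\infty$, it has at least one zero beyond $x_0$.

For $\alpha\le0$, this zero is unique and simple. At any such zero, put $s=-p/x=2|u|/\sqrt x$. Differentiating \eqref{key} and using $z'<\delta$ gives
\begin{equation}\label{slope}
\frac{4\psi_2\Delta'}{x}=s(4\psi_2-s)-z'(2s+\delta)>4\psi_2s-(s+\delta)^2 .
\end{equation}
From $z>\delta x-2\alpha$ and $Q\le0$, we get $s^2\ge\delta z/x>\delta^2$ and $s=2\psi_2-(z+\alpha)/x<\psi_1+\psi_2$. The right-hand side of \eqref{slope} is concave in $s$. Its values at $s=\delta$ and $s=\psi_1+\psi_2$ are $4\psi_1\delta$ and $4\psi_1\psi_2$, which are both positive. Hence $\Delta'>0$ at every zero beyond $x_0$, and there is exactly one such zero, the outer horizon $x_+$.

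Next we choose the identification. By \eqref{rho} and \eqref{asym}, the circles grow without bound at both ends if
\begin{equation}
\frac1{\psi_2}<\sigma^2<\frac1{\psi_1}.
\end{equation}
This window exists because the two vacua have different radii. It always contains the value $\sigma^2=2\beta$, for which
\begin{equation}\label{throat}
\rho^2=\beta S+2j\sigma-2\beta Q\;\ge\;2\beta\big(\sqrt\varepsilon-Q\big)+2j\sigma .
\end{equation}
The minimum is attained at $x=2\alpha/\delta$. For $\alpha\le0$, this throat lies behind the inner horizon.

The lower bound in \eqref{throat} is positive whenever $j\sigma>0$. For $\alpha=0$ it is positive for either sign of $j\sigma$, because $2\beta\psi_2>1$ implies $\beta\sqrt\varepsilon=2\beta\sqrt{\psi_2}\,|j|>|j\sigma|$. In these cases the circles are spacelike everywhere, and the spacetime has no center.

\subsection{Regularity}\label{sec:reg}

The metric and the vector can be displayed in a single chart. Define
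\begin{equation}
\dd v=\dd t+\frac{p}{4u\Delta}\,\dd x,\qquad \dd\chi=\dd\theta+\frac{Fp}{4ju\Delta}\,\dd x .
\end{equation}
By \eqref{key}, $Fp^2+4j^2u^2=4\Delta(u^2+\psi_2F)$. All poles therefore cancel, and
\begin{equation}\label{chart}
\begin{gathered}
\dd s^2=-F\,\dd v^2+2j\,\dd v\,\dd\chi+x\,\dd\chi^2-\frac{p}{2ju}\,\dd\chi\,\dd x+\frac{u^2+\psi_2F}{4j^2u^2}\,\dd x^2,\\
W=u\,\dd v .
\end{gathered}
\end{equation}
The determinant of this metric is $-1/4$. Both fields are thus analytic for all $x\in\mathbb R$, from one AdS$_3$ boundary through the horizons and the throat to the other boundary.

It follows that every polynomial scalar invariant is an analytic function of $x\in\mathbb R$. To bound it at the two ends, substitute $x=\pm k\hat x$ and $(t,\theta)=k^{-1/2}(\hat t,\hat\theta)$ in \eqref{family}. The components of the fields become
\[
\frac{h_{ab}}{k},\qquad \frac{k^2}{4\Delta},\qquad \frac{u}{\sqrt k},\qquad \pm\frac{kp}{4\Delta}.
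\]
At each end, $F/x$, $p/x$, $\Delta/x^2$ and $u/\sqrt{|x|}$ are analytic in $|x|^{-1/2}$. As $k\to\infty$, the components therefore converge with all their derivatives on $1\le\hat x\le2$, and the limiting metric is non-degenerate. Every invariant has finite limits as $x\to\pm\infty$ and is therefore bounded. This proves (R2).

For $\alpha=0$, \eqref{derivs} gives the sharper bound $|xF''|\le\delta/(3\sqrt3)$. The eigenvalues of the Einstein tensor are then bounded in terms of the couplings alone, independently of $Q$ and $j$.

In Appendix \ref{app} we show that (R1) holds if $\rho^2>0$ and the zeros of $\Delta$ are simple. Together with Subsection \ref{sec:hor}, this gives our main result.

\begin{quote}\itshape
Assume \eqref{couplings} and \eqref{params}, and let $\sigma^2\psi_1<1$. If $\rho^2>0$ everywhere and the zeros of $\Delta$ are simple, then \eqref{solution} is a strongly regular black hole. Both conditions hold, with exactly two horizons, if
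\begin{equation}\label{sufficient}
\alpha\le0,\qquad\sigma^2=2\beta,\qquad\beta(\sqrt\varepsilon-Q)+j\sigma>0 .
\end{equation}
\end{quote}

The chart \eqref{chart} covers only part of the complete spacetime. At $x_+$ we have $p/u=2\sqrt x$, so $v$ behaves as advanced time and the chart covers the future event horizon. At $x_-$ we have $p/u=-2\sqrt x$, so the chart covers the branch of the inner horizon at infinite advanced time.

On the opposite branch of each horizon, the components of $W$ in a regular frame diverge through an infinite boost, which the scalar invariants do not detect. Indeed, the horizon generator $\xi=\partial_t-(j/x_\pm)\partial_\theta$ has $W\cdot\xi=u\neq0$, so $W$ cannot extend to the bifurcation circle. The static hairy solutions have the same feature \cite{Alkac}.

\subsection{Mass, spin and primary hair}

Let $L=\psi_1^{-1/2}$ and $\nu=\sigma/L$. We introduce boundary coordinates by
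\begin{equation}
\frac tL\pm\theta=(1\pm\nu)\Big(\frac TL\pm\phi\Big),
\end{equation}
so that \eqref{ident} becomes $\phi\sim\phi+2\pi$. With $r^2=(1-\nu^2)x+{\rm const}$, the expansion \eqref{asym} shows that the metric approaches the BTZ metric
\begin{equation}
-\Big(\frac{r^2}{L^2}-M\Big)\dd T^2-J\,\dd T\,\dd\phi+r^2\dd\phi^2+\frac{\dd r^2}{r^2/L^2-M+J^2/(4r^2)} .
\end{equation}
The corrections are $O(r^{-2})$ along the boundary directions and $O(r^{-6})$ in $g_{rr}$, well within the Brown--Henneaux conditions \cite{BH}.

Comparing the two null components of $h_{ab}$ gives $M\mp J/L=(1\pm\nu)^2(-Q-\alpha\pm2j/L)$. Equivalently,
\begin{equation}\label{MJ}
Q+\alpha=-\frac{(1+\nu^2)M+2\nu J/L}{(1-\nu^2)^2},\qquad j=-\frac{2\nu LM+(1+\nu^2)J}{2(1-\nu^2)^2}.
\end{equation}
Here $M$ and $J$ are the parameters of the asymptotic metric. The conserved charges may receive further contributions from the vector.

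Given any $M>0$ and any $J$, take $\sigma=\pm\sqrt{2\beta}$ with $\sigma J\ge0$. Then \eqref{MJ} gives $Q+\alpha<0$ and $j\neq0$. The conditions \eqref{params} and \eqref{sufficient} hold at $\alpha=0$, and by continuity they hold on an interval $-\alpha_*<\alpha\le0$.

The parameter $\alpha$ changes the local geometry. At the point where $F'=1/(2\beta)$, the eigenvalues of the Einstein tensor differ by $2xF''=-\alpha\delta/\sqrt\varepsilon$. It is therefore a primary hair.

\begin{quote}\itshape
For all couplings \eqref{couplings}, every $M>0$ and every $J$, there is a one-parameter family of strongly regular black holes with these asymptotic parameters.
\end{quote}

This includes the range $|J|>ML$, in which the BTZ metric has no horizon. It also includes $J=0$. For example, take $\beta=1/8$ and $\Lambda_0=-7/8$, so that $\psi_1=1$ and $\psi_2=7$. For $M=9/8$, $J=0$ and $\alpha=0$, we have $\sigma=1/2$, $j=-1$, $Q=-5/2$ and
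\begin{equation}
F=4x-\tfrac52-\sqrt{9x^2+28},\qquad \rho^2=\tfrac14\sqrt{9x^2+28}-\tfrac38 .
\end{equation}

\subsection{Uniqueness}

The choices made above are forced. Consider any one-vector solution \eqref{family}, with arbitrary $\beta\neq0$ and $\Lambda_0$. Suppose that it has a horizon, is strongly regular, and does not have constant curvature. By Section \ref{sec:revisit}, $j\neq0$.

Since $F$ is not linear, any zero of the discriminant \eqref{D} is simple and makes $F'$ diverge. Thus $D>0$ throughout the spacetime, and $F'$ is strictly monotonic. The surface $x=0$ is reached by geodesics, and the metric is regular there, so the spacetime continues into $x<0$. In that region \eqref{pu} reads
\begin{equation}\label{pos}
4X\Delta=p^2+4|x|u^2 .
\end{equation}
If $X\le0$, then $p$ vanishes on an interval and $F$ is linear. Hence $X>0$.

Suppose that, on moving inwards from $x=0$, we meet a first zero $x_a<0$ of $\Delta$. By \eqref{pos}, $p=u=0$ there. There are two cases.
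\begin{itemize}
\item If the zero is simple, then so is the zero of $u^2$, and \eqref{F2} diverges.
\item If it is multiple, then $F(x_a)=j^2/|x_a|>0$ and $F'(x_a)=j^2/x_a^2>0$. Since $F'$ is monotonic and positive at $+\infty$, we get $F>0$ for all $x>x_a$. Then there is no horizon.
\end{itemize}
Both cases are excluded. Radial spacelike geodesics therefore reach every negative $x$, and the range of $x$ is all of $\mathbb R$.

Now $D$ is positive on $\mathbb R$ and is not constant, so $1+4\beta\Lambda_0>0$. The limits $\psi_\pm$ of $F'$ as $x\to\pm\infty$ are then the two distinct roots of $\beta\psi^2=\psi+\Lambda_0$. By \eqref{pu}, $4u^2/x\to(\psi_--X)^2$ as $x\to-\infty$. The left-hand side is non-positive, so $X=\psi_-$.

The absence of closed causal curves requires $\rho^2>0$, and hence $\sigma^2\psi_-\ge1>\sigma^2\psi_+$. Thus $0<\psi_+<\psi_-$. This is equivalent to \eqref{couplings} with $\psi_+=\psi_1$ and $X=\psi_2$. Finally, $D>0$ means $\varepsilon>0$, and $u^2\to-\psi_2Q$ as $x\to-\infty$ gives $Q\le0$.

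\begin{quote}\itshape
In the one-vector family \eqref{family}, every strongly regular black hole of non-constant curvature is given by \eqref{solution}, up to the sign of $u$. Its parameters satisfy \eqref{couplings}, \eqref{params} and $1/\psi_2\le\sigma^2<1/\psi_1$.
\end{quote}

\subsection{Bi-vector theory}

Since $\cG[C]$ is at least quadratic in $C$, we may consistently set $C=0$. The black holes \eqref{solution}, with $B=W$ and $\beta=\ell^2$, therefore solve both the undeformed and the deformed theory of \cite{AMU2} whenever $-1/(4\ell^2)<\Lambda_0<0$.

For $\kappa<1$ we may also set $B=C=W$. The two vector equations then coincide, and the metric equation is that of one vector with $\beta=(1-\kappa)\ell^2$. Whenever this $\beta$ satisfies \eqref{couplings}, we obtain strongly regular black holes with both vectors present.

\section{Conclusion}\label{sec:conclusion}

We have integrated the stationary equations of the 3d regularized GB theory for a Weyl vector of constant norm, and for several such vectors when they are aligned. The norms enter the metric through the products $j^2X_i$. For $j=0$, which includes the regular black holes of \cite{AMU2}, a solution of non-constant curvature cannot be strongly regular. For $j\neq0$, one vector is enough to give geodesically complete AdS$_3$ black holes with bounded invariants and no closed causal curves.

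The norm must be fixed to the value $\psi_2$, which can be viewed as a boundary condition on the vector. Once this is done, regularity holds on an open set of values of mass, spin and hair.

Several questions remain open. The uniqueness statement covers only the constant-norm family. Solutions of \eqref{vec}--\eqref{neq} with $\lambda\neq0$ might allow the vector to extend to the bifurcation circles. We have not computed the conserved charges or the entropy. Nor have we studied stability, either of the exterior or of the inner horizon. This deserves attention because $W^2$ is of order $1/\beta$, and because constant-norm solutions of the 4d theory face dynamical obstructions \cite{Pradhan}.

\appendix
\section{Geodesic completeness and causality}\label{app}

We assume that $\rho^2>0$ and that the zeros of $\Delta$ are simple. With $\tau=t-\sigma\theta$, the identification acts only on $\theta$, and
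\begin{equation}\label{KK}
\dd s^2=-\frac{\Delta}{\rho^2}\,\dd\tau^2+\frac{\dd x^2}{4\Delta}+\rho^2(\dd\theta+\omega\,\dd\tau)^2,\qquad \omega=\frac{j-\sigma F}{\rho^2}.
\end{equation}
Near a zero $x_h$ of $\Delta$, put $\gamma=\Delta'(x_h)/\rho(x_h)$ and introduce Kruskal coordinates by
\begin{equation}
|UV|=\exp\Big(\gamma\int\frac{\rho\,\dd x}{\Delta}\Big),\qquad |V/U|=e^{2\gamma\tau},\qquad \vartheta=\theta+\omega(x_h)\tau .
\end{equation}
With the usual choice of signs, $UV$ is an analytic function of $x$ with a simple zero at $x_h$. The metric becomes
\begin{equation}\label{kruskal}
\dd s^2=a\,\dd U\dd V+\rho^2\big[\dd\vartheta+b\,(U\dd V-V\dd U)\big]^2,
\end{equation}
where
\[
a=\frac{\Delta}{\gamma^2\rho^2UV}\neq0,\qquad b=\frac{\omega-\omega(x_h)}{2\gamma UV}
\]
are analytic functions of $UV$.

We glue these charts in the standard way \cite{Walker} and take the base to be simply connected. The result is an analytic circle bundle over a Lorentzian surface homeomorphic to $\mathbb R^2$. For two horizons, its conformal diagram is that of the Reissner--Nordstr\"om--AdS black hole, with each singularity replaced by an AdS$_3$ boundary.

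The fibers are spacelike, so a causal curve projects to a causal curve in the base with non-zero tangent. A Lorentzian manifold homeomorphic to $\mathbb R^2$ is stably causal \cite{BEE}. Hence there are no closed causal curves. In the region just inside the outermost horizon, $x$ is a time function, so this horizon is the event horizon of the adjacent boundary.

Now consider a geodesic of any causal type, defined up to a finite value of its affine parameter. By \eqref{geo},
\begin{equation}
\ddot x=2\big(E^2-F'P^2-\mu\Delta'\big).
\end{equation}
This also holds for geodesics with constant $x$, by continuity in the initial data. The right-hand side is analytic on $\mathbb R$ and grows at most linearly, by \eqref{derivs} and \eqref{asym}. Therefore $x$ and $\dot x$ have finite limits. If $\Delta\neq0$ at the limiting value of $x$, then $\dot t$ and $\dot\theta$ are bounded as well, and the geodesic extends.

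If the limiting value is a zero $x_h$, the geodesic eventually remains in one chart \eqref{kruskal}, where $UV$ and $U\dot V+V\dot U$ are bounded. The Killing vectors $\partial_\vartheta$ and $V\partial_V-U\partial_U$ give the constants of motion
\begin{equation}
P_\vartheta=\rho^2\big[\dot\vartheta+b(U\dot V-V\dot U)\big],\qquad \tfrac12a\,(V\dot U-U\dot V)+2b\,UV P_\vartheta .
\end{equation}
The normalization of the tangent gives $a\dot U\dot V=-\mu-P_\vartheta^2/\rho^2$. Thus $UV$, $U\dot V$, $V\dot U$, $\dot U\dot V$ and $\dot\vartheta$ are all bounded.

The geodesic equation expresses $\ddot U$ as a finite sum of monomials in $U,V,\dot U,\dot V,\dot\vartheta$, with coefficients analytic in $UV$. By boost invariance, each monomial has the same weight as $U$. It is therefore $U$ or $\dot U$ times a product of the bounded quantities just listed. Hence $\ddot U=c_1\dot U+c_2U$ with bounded $c_1$ and $c_2$, and the same holds for $V$. By Gr\"onwall's inequality, $U$, $V$, $\dot U$ and $\dot V$ stay bounded. The geodesic and its tangent remain in a compact set, so it extends. The spacetime is geodesically complete.

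\end{document}
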